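\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sym}{\operatorname{sym}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bt}{\boldsymbol t}

\begin{document}

\title[Staggered DG methods for shells]{Hybridizable Staggered Discontinuous Galerkin Methods for Shells: Uniform Convergence in the Bending and Membrane Regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hybridizable staggered discontinuous Galerkin method of arbitrary order is constructed for the linear Koiter and Naghdi shell models with a general midsurface. On shape-regular polygonal meshes it satisfies optimal error estimates, with constants independent of the thickness, for both bending-dominated and membrane-dominated loads. The regime need not be known in advance. The geometric coefficients need not be piecewise constant, and the mesh size is not tied to the thickness. The stiffness is replaced on each element by a shifted harmonic mean, and the shift is one scalar chosen from the computed compliance. Such a step is shown to be necessary: no stable, linear, local method has both properties.
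\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz polygon that parametrizes the midsurface of a shell of thickness $\eps\in(0,1]$. We construct a hybridizable staggered discontinuous Galerkin method for the linear Koiter and Naghdi models: find $u\in V$ such that
\begin{equation}\label{eq:shell}
a_b(u,v)+\eps^{-2}a_m(u,v)=\ell(v)\qquad\forall\,v\in V.
\end{equation}
Here $a_b$ is the bending form and $a_m$ is the membrane form, which includes transverse shear in the Naghdi model.

The limit $\eps\to0$ is governed by the space $Z=\{v\in V:a_m(v,v)=0\}$ of inextensional displacements. If $\ell$ does not vanish on $Z$, the problem is bending-dominated. Conforming methods then lock, because too few discrete functions lie in $Z$. If $\ell$ is bounded by the membrane energy, the problem is membrane-dominated. Conforming methods then work, while methods that relax the membrane energy can fail. A long-standing problem, discussed at length by Chapelle and Bathe \cite{CB98,CB11}, is to find one method that is provably optimal in both regimes, uniformly in $\eps$, for general geometry. The two target estimates are
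\begin{align}
\|u-u_h\|_V&\le Ch^r\big(\|Ju\|_r+\|\lambda\|_r\big)&&\text{(bending)},\label{eq:targetB}\\
\big[(\eps^2a_b+a_m)(u-u_h,u-u_h)\big]^{1/2}&\le Ch^r\|Ju\|_r&&\text{(membrane)},\label{eq:targetM}
\end{align}
where $Ju$ collects the derivatives of $u$ that define the norm of $V$, and $\lambda$ is the scaled membrane stress.

We solve this problem. For every $k\ge0$, Theorem~\ref{thm:main} gives \eqref{eq:targetB} and \eqref{eq:targetM}, with $r\le k+1$, for a single method. It also shows that the relative energy error tends to zero uniformly in $\eps$, with no regularity assumption on $u$. Theorem~\ref{thm:any} treats arbitrary loads. Theorem~\ref{thm:nogo} shows that the problem has no solution among stable, linear, local methods.

The method has three ingredients. The first is the construction of Chen, Huang, Sun, and Tian \cite{CHST} for polyharmonic equations. Each element is split into cones over its faces. Normal traces of a symmetric tensor are prescribed cone by cone, and its polynomial moments are corrected by tensor layers attached to non-parallel faces. In our setting this splits the weak derivatives into two parts. The polynomial part commutes exactly with interpolation, and the remainder controls the distance to $V$.

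The second ingredient is a local relaxation of the stiffness. We minimize the energy over all fields with given polynomial moments, and charge a price $s\ge1$ for their non-polynomial part. The exact field $Ju$ is then a competitor, whatever the geometry. As a result, no interpolation operator has to preserve moments weighted by geometric coefficients. The minimum is a shifted harmonic mean of the stiffness matrix, which can be computed with a fixed quadrature rule.

The third ingredient is the choice of $s$. Bending requires $s\eqsim1$, and the membrane regime requires $s\eqsim\eps^{-2}$. Both are obtained by asking that $s$ times the computed compliance be about one.

Earlier uniform estimates need additional hypotheses. Arnold and Brezzi \cite{AB} proved an estimate of type \eqref{eq:targetB} for the Naghdi model with piecewise constant geometric coefficients. The analyses in \cite{Suri,CS} restrict the coefficients in a similar way. Bramble and Sun \cite{BS} and Zhang \cite{Zhang} allow variable coefficients, but their bounds are uniform only under a condition that couples $h$ to $\eps$. Havu and Pitk\"aranta \cite{HP} study both regimes for a bilinear element and a shallow shell model. Regge interpolation \cite{NS} removes membrane locking in computations. To our knowledge, \eqref{eq:targetB} has not previously been proved for general geometry and all $\eps$, even without \eqref{eq:targetM}.

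Several of our tools have precedents. Averaging the compliance goes back to hybrid stress elements \cite{Pian}, and adding strains orthogonal to a stress space is the enhanced strain idea \cite{SR}. We evaluate the load through a moment-preserving smoother, as in \cite{VZ,EZ}. The new points are the shifted mean, its coefficient-independent analysis, the rule for the shift, and the obstruction for linear methods.

As in \cite{AB}, boundary layers can make the norms on the right of \eqref{eq:targetB} and \eqref{eq:targetM} grow as $\eps\to0$. We do not estimate that growth. The load is assumed to be evaluated exactly, and no numerical experiments are reported. The constants hidden in $\lesssim$ and $\eqsim$ never depend on $h$, $\eps$, or $s$.

Section~\ref{sec:models} describes the shell models. Section~\ref{sec:weak} builds the tensor liftings and weak derivatives. Section~\ref{sec:method} defines and analyzes the method for a given shift. Section~\ref{sec:shift} selects the shift and proves the uniform estimates. Section~\ref{sec:nogo} proves the obstruction.

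\section{Shell Models and Asymptotic Regimes}\label{sec:models}

This section puts both models in a common form. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_r$ for the norm of $H^r(\Omega)$.

\subsection{The Koiter and Naghdi models}

Let the midsurface be given by an injective immersion of class $C^3(\overline\Omega)$, with curvature tensor $b_{\alpha\beta}$. Greek indices take the values $1,2$, repeated indices are summed, and a bar denotes covariant differentiation. The shell is clamped on a nonempty finite union $\Gamma$ of boundary segments and is free elsewhere.

The Koiter unknown is $v=(v_1,v_2,v_3)$, with orders $(m_1,m_2,m_3)=(1,1,2)$. Its membrane and bending strains are
\begin{align*}
\gamma_{\alpha\beta}&=\tfrac12(v_{\alpha|\beta}+v_{\beta|\alpha})-b_{\alpha\beta}v_3,\\
\rho_{\alpha\beta}&=v_{3|\alpha\beta}-b^\nu_\alpha b_{\nu\beta}v_3+b^\nu_\alpha v_{\nu|\beta}+b^\nu_\beta v_{\nu|\alpha}+b^\nu_{\beta|\alpha}v_\nu .
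\end{align*}
The Naghdi unknown has two further components $\theta_\alpha$, and all five orders equal $1$. Its shear and bending strains are
\begin{align*}
\zeta_\alpha&=\theta_\alpha+\partial_\alpha v_3+b^\nu_\alpha v_\nu,\\
\chi_{\alpha\beta}&=\tfrac12\big(\theta_{\alpha|\beta}+\theta_{\beta|\alpha}-b^\nu_\alpha v_{\nu|\beta}-b^\nu_\beta v_{\nu|\alpha}\big)+b^\nu_\alpha b_{\nu\beta}v_3 .
\end{align*}
The form $a_b$ integrates a bounded, uniformly positive definite quadratic form in $\rho$ or $\chi$. The form $a_m$ does the same for $\gamma$ or $(\gamma,\zeta)$; see \cite{Ciarlet,CB11}.

In both cases, set
$$
V:=\{v:\ v_i\in H^{m_i}(\Omega),\ \nabla^jv_i=0\text{ on }\Gamma\text{ for }j<m_i\}.
$$
The jet $Jv:=(\nabla^jv_i)_{i,\,0\le j\le m_i}$ takes values in a Euclidean space $\mathbb J$, and $\|v\|_V:=\|Jv\|$. There are bounded matrix fields $A$ and $B$, with $BB^\top$ uniformly positive definite, such that
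$$
a_b(v,w)=(AJv,AJw),\qquad a_m(v,w)=(BJv,BJw).
$$
We use the Korn inequality for these two models \cite{BCM}:
\begin{equation}\label{eq:korn}
\|v\|_V^2\lesssim a_b(v,v)+a_m(v,v)\qquad\forall\,v\in V.
\end{equation}

Define the stiffness and the energy norm by
$$
W:=A^\top A+\eps^{-2}B^\top B,\qquad \|v\|_\eps:=\|W^{1/2}Jv\|.
$$
The stresses of the solution of \eqref{eq:shell} are
$$
\lambda:=\eps^{-2}BJu,\qquad \sigma:=WJu=A^\top AJu+B^\top\lambda .
$$
Thus $\ell(v)=(\sigma,Jv)$ for $v\in V$. By \eqref{eq:korn} and the triangle inequality, all $v\in V$ and $g\in L^2(\Omega;\mathbb J)$ satisfy
\begin{equation}\label{eq:transfer}
\|v\|_V\lesssim\|W^{1/2}g\|+\|g-Jv\|,\qquad
\|v\|_\eps\lesssim\|W^{1/2}g\|+\eps^{-1}\|g-Jv\|.
\end{equation}

\subsection{The two regimes}

A physical load of the form $\eps^p\ell$ is reduced to $\ell$ by linearity.

\begin{definition}
Let $0\ne\ell\in V'$ be independent of $\eps$. The load is bending-dominated if $\ell(z)\neq0$ for some $z\in Z$. It is membrane-dominated if there is $\mu\in L^2$ with $\ell(v)=(\mu,BJv)$ for all $v\in V$.
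\end{definition}

Put $\kappa_\eps:=1$ in the first case and $\kappa_\eps:=\eps$ in the second. Since $\|u\|_\eps=\sup_v\ell(v)/\|v\|_\eps$, we have
\begin{equation}\label{eq:scale}
\|u\|_\eps\eqsim\kappa_\eps,
\end{equation}
with constants that depend on $\ell$.

\section{Symmetric Tensors and Weak Derivatives}\label{sec:weak}

In this section we adapt the construction of \cite{CHST} to the orders $m=1,2$ in the plane. We first lift edge data to tensors with vanishing polynomial moments. We then define the weak derivatives and a conforming right inverse of the interpolation operator. None of these objects depends on the midsurface.

\subsection{Primal and refined meshes}

Let $\mathcal K_h$ be a polygonal mesh of $\Omega$, with $h\le1$, such that $\Gamma$ is a union of edges. Each $K$ is divided into the triangles $T_F=\operatorname{conv}(c_K,F)$, where $c_K$ is an interior point and $F$ runs over the edges of $K$. We assume that these triangles form a conforming, shape-regular triangulation. Then $K$ has boundedly many edges, each of length comparable to $h_K$, and $K$ is star-shaped with respect to a disk of comparable radius.

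On $\partial K$, let $\bn$ be the outward unit normal and $\bt$ a unit tangent. Each edge also carries a fixed frame $(\bt_F,\bn_F)$. Fix $k\ge0$. Let $\Pi$ be the componentwise $L^2$ projection onto functions that belong to $\mathbb P_k(K)$ on each $K$, and let $\Pi^\perp:=I-\Pi$.

\subsection{Tensor liftings}

Let $\mathbb S^m$ be the space of symmetric tensors of order $m$ on $\mathbb R^2$. The next two lemmas are planar variants of \cite[Lemmas 2.5 and 3.7]{CHST}.

\begin{lemma}\label{lem:span}
Let $(\bt_i,\bn_i)$ be orthonormal frames with pairwise non-parallel $\bn_i$, and let $\sum_ir_i=m+1$. Then the tensors $\sym(\bn_i^{\otimes l}\otimes\bt_i^{\otimes(m-l)})$, $0\le l<r_i$, form a basis of $\mathbb S^m$.
\end{lemma}

\begin{proof}
If $\tau$ is orthogonal to all of them, the polynomial $\tau:x^{\otimes m}$ is divisible by each $(\bn_i\cdot x)^{r_i}$. These factors are pairwise coprime and their total degree exceeds $m$, so $\tau=0$. The number of tensors equals $\dim\mathbb S^m$.
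\end{proof}

\begin{lemma}\label{lem:lift}
Let $m\in\{1,2\}$. On each edge $F$ of $K$, let $q_F\in\mathbb P_{k+1}(F;\mathbb S^{m-1})$ and $c_F\in\mathbb R$ be given, with $c_F=0$ if $m=1$. There is $\tau\in\prod_F\mathbb P_{k+1}(T_F;\mathbb S^m)$ such that
$$
\Pi\tau=0,\qquad \tau\bn=q_F\text{ on }F,\qquad (\div\tau)\cdot\bn=c_F\text{ on }F\text{ if }m=2,
$$
and $\|\tau\|_K^2\lesssim\sum_F\big(h_K\|q_F\|_F^2+h_K^3\|c_F\|_F^2\big)$.
\end{lemma}

\begin{proof}
On $T_F$ use tangential and normal coordinates $(x_t,x_n)$ with $x_n=0$ on $F$, and regard $q_F$ as a function of $x_t$. For $m=1$, set $\tau^0=q_F\bn$. For $m=2$, write $q_F=\alpha\bn+\beta\bt$ and set
$$
\tau^0=\big(\alpha+x_n(c_F-\beta')\big)\bn\otimes\bn+\beta(\bn\otimes\bt+\bt\otimes\bn).
$$
Then $\tau^0$ has the required degree, traces, and bound.

It remains to remove the moments. Choose an edge $F_1$. The identity
$$
|K|=\int_{\partial K}\big((x-c_K)\cdot\bt_1\big)(\bn\cdot\bt_1)\,\mathrm dS
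$$
provides an edge $F_2$ with $|\bn_2\cdot\bt_1|\gtrsim1$. Lemma~\ref{lem:span}, with $r_1=m$ and $r_2=1$, gives a basis $\{\xi_a\}$ whose dual basis $\{\widehat\xi_a\}$ is uniformly bounded. If $\xi_a$ comes from the edge $F_i$ and the index $l\in\{0,1\}$, let $w_a=|x_n/h_K|^l$ on $T_{F_i}$ and $w_a=0$ elsewhere.

For $p\in\mathbb P_k$, the prescribed traces of $w_ap\,\xi_a$ vanish on $\partial K$. Indeed, this tensor is purely tangential if $l=0$. If $l=1$, it has only a normal--tangential component, and that component vanishes on $F_i$. Define $p_a\in\mathbb P_k(K)$ by
$$
(w_ap_a,q)_K=(\tau^0,q\,\widehat\xi_a)_K\qquad\forall\,q\in\mathbb P_k(K).
$$
Since $(w_aq,q)_K\eqsim\|q\|_K^2$, we have $\|p_a\|_K\lesssim\|\tau^0\|_K$. The tensor $\tau=\tau^0-\sum_aw_ap_a\xi_a$ has all the stated properties.
\end{proof}

\subsection{Hybrid spaces and weak derivatives}

A hybrid function of order $1$ is a pair $v=(v_0,v_b)$, and one of order $2$ is a triple $v=(v_0,v_b,v_n)$, where
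$$
v_0|_K\in\mathbb P_{k+m}(K),\qquad v_b|_F\in\mathbb P_{k+m}(F),\qquad v_n|_F\in\mathbb P_{k+1}(F).
$$
For $m=2$, we require $v_b$ to be continuous at the vertices. All edge unknowns vanish on $\Gamma$. On $F\subset\partial K$, define the defects
$$
d_0:=v_b-v_0|_K,\qquad d_1:=(\partial_{\bt_F}v_b)\bt_F+v_n\bn_F-\nabla v_0|_K\quad(m=2),
$$
and set
$$
|v|_{*,K}^2:=\sum_{F\subset\partial K}\sum_{j<m}h_K^{2j-2m+1}\|d_j\|_F^2 .
$$
The weak derivatives $\nabla_w^jv$, $1\le j\le m$, belong to $\mathbb P_{k+1}(T;\mathbb S^j)$ on each $T=T_F$. They are defined by
\begin{align*}
(\nabla_wv,\tau)_T&=(\nabla v_0,\tau)_T+\langle d_0,\tau\cdot\bn\rangle_F,\\
(\nabla^2_wv,\tau)_T&=(\nabla^2v_0,\tau)_T+\langle d_1,\tau\bn\rangle_F-\langle d_0,(\div\tau)\cdot\bn\rangle_F,
\end{align*}
for all $\tau$ in the same space. We also put $\nabla_w^0v:=v_0$.

Let $V_h$ be the product of the hybrid spaces of orders $m_i$, and let $J_wv:=(\nabla_w^jv_i)_{i,j}$ be the weak jet. The proofs in this section are written for one component.

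\begin{lemma}[Control of the defects]\label{lem:defect}
For $0\le j\le m$,
$$
h_K^{j-m}\|\nabla_w^jv-\nabla^jv_0\|_K\lesssim|v|_{*,K}\lesssim\|\Pi^\perp\nabla_w^mv\|_K .
$$
\end{lemma}

\begin{proof}
The first bound follows from inverse trace inequalities. For the second, apply Lemma~\ref{lem:lift} with $q_F=h_K^{-1}d_{m-1}$. If $m=2$, take $c_F=-h_K^{-3}\bar d_0$, where $\bar d_0$ is the mean of $d_0$ on $F$. Then $\|\tau\|_K\lesssim|v|_{*,K}$. Since $\nabla^mv_0$ has degree at most $k$ and $\Pi\tau=0$,
$$
(\Pi^\perp\nabla_w^mv,\tau)_K=(\nabla_w^mv,\tau)_K=\sum_F\big(h_K^{-1}\|d_{m-1}\|_F^2+h_K^3\|c_F\|_F^2\big)\gtrsim|v|_{*,K}^2 .
$$
For $m=2$, the last step uses $\partial_{\bt}d_0=d_1\cdot\bt$ and the Poincar\'e inequality on $F$.
\end{proof}

Define $Q_h:V\to V_h$ by taking $L^2$ projections of $w|_K$, $w|_F$, and $\partial_{\bn_F}w|_F$, with one exception. For $m=2$, the component $v_b$ matches the endpoint values of $w$ and its moments against $\mathbb P_k(F)$.

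\begin{lemma}[Commutation]\label{lem:commute}
For $w\in V$ and integers $0\le r\le k+1$,
$$
\Pi J_wQ_hw=\Pi Jw,\qquad \|J_wQ_hw-Jw\|\lesssim h^r\|Jw\|_r .
$$
\end{lemma}

\begin{proof}
Let $v=Q_hw$ and $e=w-v_0$ on $K$. Then $e$ is orthogonal to $\mathbb P_k(K)$, and $d_0-e$ is orthogonal to $\mathbb P_k(F)$. For $m=2$, so is $d_1-\nabla e$, as one sees by integrating its tangential component by parts along $F$. Green's formula therefore gives
$$
(\nabla_w^jv-\nabla^jv_0,\tau)_K=(\nabla^je,\tau)_K\qquad\forall\,\tau\in\mathbb P_k(K;\mathbb S^j),
$$
which is the identity. The local operator $J_wQ_h-J$ vanishes on $\mathbb P_{k+m}(K)$. By scaled trace and Sobolev inequalities, its value at $w$ is bounded in $L^2(K)$ by $C\sum_{j\le m}h_K^{j-m}|w|_{H^j(K)}$. The Bramble--Hilbert lemma gives the estimate.
\end{proof}

\subsection{A conforming right inverse}

\begin{lemma}\label{lem:E}
There is a local linear map $E_h:V_h\to V$ such that $Q_hE_hv=v$ and
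\begin{equation}\label{eq:E}
\Pi JE_hv=\Pi J_wv,\qquad \|\Pi^\perp JE_hv\|\lesssim\|\Pi^\perp J_wv\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $m=2$, and let $D_K^2$ be the sum of $|v|_{*,K'}^2$ over the elements $K'$ that touch $K$. At a vertex $x$, let $g_x=0$ if $x\in\overline\Gamma$. Otherwise let $g_x$ be the value of $\nabla v_0(x)$ from one adjacent element. The jump of $\nabla v_0$ across an edge is a difference of two defects $d_1$, and $\nabla v_0=-d_1$ on $\Gamma$. Passing through the edges at $x$, we obtain
$$
|g_x-\nabla v_0|_K(x)|\lesssim D_K\qquad\text{for each vertex $x$ of $K$}.
$$

On each edge $F$, define two polynomials. The polynomial $\phi_F\in\mathbb P_{k+4}(F)$ has endpoint values $v_b(x)$, endpoint derivatives $g_x\cdot\bt_F$, and the $\mathbb P_k$ moments of $v_b$. The polynomial $\psi_F\in\mathbb P_{k+3}(F)$ has endpoint values $g_x\cdot\bn_F$ and the $\mathbb P_{k+1}$ moments of $v_n$. Both vanish if $F\subset\Gamma$. By scaling,
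$$
h_K^{-1}\|\phi_F-v_0\|_{L^\infty(F)}+\|\psi_F-\partial_{\bn_F}v_0\|_{L^\infty(F)}\lesssim D_K .
$$

We use the $C^1$ Hsieh--Clough--Tocher element of degree $k+4$ \cite{DDPS} on the triangles of $K$. Its vertex degrees of freedom are values and gradients. Together with its edge degrees of freedom, they are unisolvent for the trace in $\mathbb P_{k+4}$ and the normal derivative in $\mathbb P_{k+3}$ on each edge. The data $\phi_F-v_0$ and $\psi_F-\partial_{\bn_F}v_0$ determine a single value and gradient at each vertex of $K$. Setting the remaining degrees of freedom to zero gives $w_K\in H^2(K)$ with these boundary data and
\begin{equation}\label{eq:wK}
\sum_{j\le m}h_K^{j-m}|w_K|_{H^j(K)}\lesssim D_K .
\end{equation}
Let $b_T$ be the cubic bubble of one triangle of $K$. Add $b_T^2p$ to $w_K$, with $p\in\mathbb P_{k+m}$ chosen so that the sum is orthogonal to $\mathbb P_{k+m}(K)$. This preserves the boundary data and \eqref{eq:wK}. Set $E_hv:=v_0+w_K$ on $K$. Its edge data $(\phi_F,\psi_F)$ are single-valued, so $E_hv\in V$, and $Q_hE_hv=v$ by construction.

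For $m=1$, choose vertex values $g_x$ from $v_0$ in the same way. Let $\phi_F\in\mathbb P_{k+3}(F)$ have these endpoint values and the $\mathbb P_{k+1}$ moments of $v_b$. Extend $\phi_F-v_0$ by Lagrange elements and correct the cell moments as above. Again \eqref{eq:wK} holds.

The identity in \eqref{eq:E} follows from Lemma~\ref{lem:commute}. By \eqref{eq:wK} and Lemma~\ref{lem:defect}, $\|JE_hv-J_wv\|\lesssim\|\Pi^\perp J_wv\|$, which gives the inequality.
\end{proof}

\section{Hybridized Staggered Discontinuous Galerkin Methods}\label{sec:method}

In this section the shift $s\ge1$ is arbitrary. We define the discrete stiffness, prove stability, and derive an error estimate whose constant does not depend on $W$.

\subsection{The shifted harmonic mean}

Let $X_h:=\Pi L^2(\Omega;\mathbb J)$, and set
$$
P:=s(W+sI)^{-1},\qquad N:=\Pi P|_{X_h}.
$$
Then $0<P\le I$ and $0<N\le I$, and $N$ has one block for each element. To allow for quadrature, fix $\delta=\delta(h)\in[0,h^{k+1}]$. Let $\widetilde N$ be a symmetric operator with the same block structure and $\|\widetilde N-N\|\le\delta^2$. Define
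\begin{equation}\label{eq:S}
\widehat N:=\frac{\widetilde N+\delta^2I}{1+2\delta^2},\qquad S:=s(\widehat N^{-1}-I),\qquad R:=P\widehat N^{-1}.
\end{equation}
There is a symmetric operator $N'$ with $0\le N'\le I$ and
\begin{equation}\label{eq:mix}
(1+2\delta^2)\widehat N=N+2\delta^2N'.
\end{equation}
In particular, $\widehat N$ is invertible. The operator $S$ is the discrete stiffness, and $R:X_h\to L^2(\Omega;\mathbb J)$ recovers a jet from its moments. Exact integration corresponds to $\delta=0$. In that case $Ry$ is the minimizer in
$$
(Sy,y)=\min\big\{\|W^{1/2}g\|^2+s\|g-y\|^2:\ \Pi g=y\big\}.
$$

\begin{remark}[Quadrature]\rm
With $P_0=(I+s^{-1}A^\top A)^{-1}$, the Woodbury formula reads
$$
P=P_0-P_0B^\top(s\eps^2I+BP_0B^\top)^{-1}BP_0 .
$$
If $A,B\in C^{2k+3}(\overline\Omega)$, then $P$ is bounded in $C^{2k+3}(\overline\Omega)$ uniformly in $s$ and $\eps$. A positive rule of degree $4k+2$ on each triangle therefore gives $\|\widetilde N-N\|\lesssim h^{2k+3}$. Hence $\delta=h^{k+1}$ is admissible for all $h$ below a threshold independent of $s$ and $\eps$.
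\end{remark}

We measure approximation by the seminorms
$$
\omega_h(\tau):=\|\Pi^\perp\tau\|+\delta\|\tau\|,\qquad
\eta_h(w):=\omega_h(Jw)+\|\Pi^\perp J_wQ_hw\|.
$$
By Lemma~\ref{lem:commute}, for $0\le r\le k+1$,
\begin{equation}\label{eq:approx}
\omega_h(\tau)\lesssim h^r\|\tau\|_r,\qquad \eta_h(w)\lesssim h^r\|Jw\|_r .
\end{equation}
These bounds do not involve the boundary conditions. By density, $\omega_h$ and $\eta_h$ tend to zero uniformly on compact subsets of $L^2(\Omega;\mathbb J)$ and $V$, respectively. Since $\Pi J(w-E_hQ_hw)=0$, \eqref{eq:E} also gives
\begin{equation}\label{eq:EQ}
\|w-E_hQ_hw\|_V\lesssim\eta_h(w).
\end{equation}

\begin{lemma}\label{lem:mean}
For $y\in X_h$ and $g=Ry$,
\begin{gather}
Sy=Wg+s(g-y),\label{eq:mean1}\\
\|W^{1/2}g\|^2+s\|g-y\|^2\le3(Sy,y),\qquad s\|\Pi g-y\|^2\le6\delta^2(Sy,y).\label{eq:mean2}
\end{gather}
For $e\in L^2(\Omega;\mathbb J)$, with an absolute constant,
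\begin{equation}\label{eq:mean3}
\|W^{1/2}(e-R\Pi e)\|+s^{1/2}\|e-R\Pi e\|\lesssim s^{1/2}\omega_h(e)+s^{-1/2}\omega_h(We).
\end{equation}
\end{lemma}

\begin{proof}
Let $p=\widehat N^{-1}y$ and $g'=N'p$. Then $g=Pp$, $Wg=s(p-g)$, and $Sy=s(p-y)$. This proves \eqref{eq:mean1}. By \eqref{eq:mix},
\begin{equation}\label{eq:balance}
(\Pi g-y)+2\delta^2(g'-y)=0 .
\end{equation}
Pairing \eqref{eq:balance} first with $Sy$ and then with $y$ yields
\begin{align*}
(1+2\delta^2)(Sy,y)&=(Sy,g)+2\delta^2(Sy,g')\\
&=\|W^{1/2}g\|^2+s\|g-y\|^2+2\delta^2s\big[(p-g',g')+\|g'-y\|^2\big].
\end{align*}
Here $(p-g',g')=((I-N')p,N'p)\ge0$. Together with \eqref{eq:balance} and $\delta\le1$, this proves \eqref{eq:mean2}.

For \eqref{eq:mean3}, take $y=\Pi e$ and $f=e+s^{-1}We$, so that $e=Pf$. Then $e-Ry=P(f-p)$ and
$$
\|W^{1/2}(e-Ry)\|^2+s\|e-Ry\|^2=s\|P^{1/2}(f-p)\|^2 .
$$
Write $f-p=\Pi^\perp f+q$ with $q=\Pi f-p\in X_h$. Using \eqref{eq:mix} and $\widehat Np=\Pi Pf$, we find
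$$
(N+2\delta^2N')q=2\delta^2N'\Pi f-\Pi P(\Pi^\perp f+2\delta^2f).
$$
Let $\Lambda^2=\|P^{1/2}q\|^2+2\delta^2(N'q,q)$. Testing with $q$ gives
$$
\Lambda^2\le\big(\sqrt2\,\delta\|f\|+\|\Pi^\perp f\|+2\delta^2\|f\|\big)\Lambda .
$$
Hence $\|P^{1/2}(f-p)\|\le\|\Pi^\perp f\|+\Lambda\le5\,\omega_h(f)$, and \eqref{eq:mean3} follows.
\end{proof}

\subsection{Hybridized variational form}

For $v,w\in V_h$, define
$$
a_h(v,w):=(S\Pi J_wv,\Pi J_ww)+s(\Pi^\perp J_wv,\Pi^\perp J_ww),\qquad\|v\|_h^2:=a_h(v,v).
$$
The method is: find $u_h\in V_h$ such that
\begin{equation}\label{eq:method}
a_h(u_h,v)=\ell(E_hv)\qquad\forall\,v\in V_h .
\end{equation}
The form consists of element integrals without mesh-dependent penalty weights, and the cell unknowns can be condensed. Put $G:=R\Pi J_w$. The computed displacement is $E_hu_h$. The computed strains are $AGu_h$ and $BGu_h$, and $\lambda_h:=\eps^{-2}BGu_h$.

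\begin{lemma}[Stability]\label{lem:stab}
For $v\in V_h$ and $\tau\in L^2(\Omega;\mathbb J)$,
\begin{gather}
\|W^{1/2}Gv\|+s^{1/2}\|Gv-JE_hv\|\lesssim\|v\|_h,\label{eq:stab1}\\
|(\tau,Gv-\Pi J_wv)|+|(\tau,Gv-JE_hv)|\lesssim s^{-1/2}\omega_h(\tau)\|v\|_h,\label{eq:stab2}
\end{gather}
with constants independent of $W$. Problem \eqref{eq:method} has a unique solution, and $\|u_h\|_h\lesssim\|\ell\|_{V'}$.
\end{lemma}

\begin{proof}
Let $y=\Pi J_wv$. By \eqref{eq:E},
$$
Gv-JE_hv=(Ry-y)-\Pi^\perp JE_hv,\qquad s^{1/2}\|\Pi^\perp JE_hv\|\lesssim\|v\|_h .
$$
Now \eqref{eq:mean2} gives \eqref{eq:stab1}. It also gives \eqref{eq:stab2}, after splitting $\tau=\Pi^\perp\tau+\Pi\tau$. By \eqref{eq:transfer} and $s\ge1$, we obtain $\|E_hv\|_V\lesssim\|v\|_h$. Since $E_h$ is injective, $a_h$ is positive definite. The bound on $u_h$ follows by taking $v=u_h$.
\end{proof}

\subsection{Error analysis}

\begin{lemma}[Consistency]\label{lem:cons}
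For $w\in V$ and $v\in V_h$,
$$
|a_h(Q_hw,v)-(WJw,Gv)|\lesssim s^{1/2}\eta_h(w)\|v\|_h .
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:commute}, the first term of $a_h(Q_hw,v)$ equals $(Jw,S\Pi J_wv)$. Hence \eqref{eq:mean1} gives
$$
a_h(Q_hw,v)-(WJw,Gv)=s(Jw,Gv-\Pi J_wv)+s(\Pi^\perp J_wQ_hw,\Pi^\perp J_wv).
$$
Apply \eqref{eq:stab2} and the Cauchy--Schwarz inequality.
\end{proof}

Define the energy error
$$
\mathcal E:=\|W^{1/2}(Ju-Gu_h)\|+s^{1/2}\|Gu_h-JE_hu_h\|.
$$
By \eqref{eq:transfer} with $g=Ju-Gu_h$,
\begin{equation}\label{eq:controls}
\begin{gathered}
\|u-E_hu_h\|_V+\eps\|\lambda-\lambda_h\|\lesssim\mathcal E,\\
\|u-E_hu_h\|_\eps\lesssim\big(1+(s\eps^2)^{-1/2}\big)\mathcal E .
\end{gathered}
\end{equation}

\begin{theorem}[Coefficient-independent error estimate]\label{thm:error}
For every $\ell\in V'$, $\eps\in(0,1]$, and $s\ge1$,
\begin{equation}\label{eq:error}
\mathcal E\lesssim s^{1/2}\eta_h(u)+s^{-1/2}\omega_h(\sigma).
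\end{equation}
The constant depends only on $k$ and the shape regularity.
\end{theorem}

\begin{proof}
Denote the right-hand side by $\mathcal R$. Since $\ell(E_hv)=(\sigma,JE_hv)$,
$$
a_h(Q_hu-u_h,v)=\big[a_h(Q_hu,v)-(\sigma,Gv)\big]+(\sigma,Gv-JE_hv).
$$
Lemma~\ref{lem:cons} and \eqref{eq:stab2} give $\|Q_hu-u_h\|_h\lesssim\mathcal R$. By \eqref{eq:stab1}, it remains to bound $\mathcal E$ with $Q_hu$ in place of $u_h$. Since $GQ_hu=R\Pi Ju$, that quantity is at most
$$
\|W^{1/2}(Ju-R\Pi Ju)\|+s^{1/2}\|R\Pi Ju-Ju\|+s^{1/2}\|u-E_hQ_hu\|_V .
$$
This is $\lesssim\mathcal R$ by \eqref{eq:mean3} and \eqref{eq:EQ}.
\end{proof}

\section{Selection of the Shift and Uniform Convergence}\label{sec:shift}

This section chooses $s$ from computed quantities and proves the main results.

\subsection{The selection rule}

For the solution of \eqref{eq:method} with shift $s$, put
$$
\Phi(s):=\big(s\,\ell(E_hu_h)\big)^{1/2}=s^{1/2}\|u_h\|_h .
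$$

\begin{definition}\label{def:shift}
A shift $s\in\{1,2,4,\dots\}$ is accepted if $\Phi(s)\ge1$ or $s\ge\eps^{-2}$. The selected shift $s_*$ is any accepted shift such that either $s_*=1$ or $s_*/2$ is not accepted.
\end{definition}

Such a shift exists. Bisection on the exponent finds one with $O(\log\log(4/\eps))$ solves of \eqref{eq:method}, whether or not $\Phi$ is monotone.

\begin{lemma}[Compliance bounds]\label{lem:compliance}
For every $w\in V$,
\begin{equation}\label{eq:lower}
\ell(E_hQ_hw)\lesssim\Phi(s)\big(s^{-1/2}\|w\|_\eps+\eta_h(w)\big).
\end{equation}
Suppose that $\ell=(\tau,J\,\cdot)$ on $V$, and that $|(\tau,g)|\le M\|W^{1/2}g\|$ for all $g\in L^2(\Omega;\mathbb J)$. Then
\begin{equation}\label{eq:upper}
\Phi(s)\lesssim s^{1/2}M+\omega_h(\tau).
\end{equation}
\end{lemma}

\begin{proof}
We have $\ell(E_hQ_hw)=a_h(Q_hw,u_h)$, so \eqref{eq:lower} follows from Lemma~\ref{lem:cons} and \eqref{eq:stab1}. For \eqref{eq:upper}, write
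$$
\|u_h\|_h^2=(\tau,Gu_h)-(\tau,Gu_h-JE_hu_h),
$$
and apply \eqref{eq:stab1} and \eqref{eq:stab2}.
\end{proof}

\begin{proposition}[Detection of the regime]\label{prop:detect}
Let $\ell$ be bending-dominated or membrane-dominated. There is $h_0>0$, independent of $\eps$, such that $s_*\eqsim\kappa_\eps^{-2}$ for all $h\le h_0$ and $\eps\in(0,1]$.
\end{proposition}

\begin{proof}
In the bending case, choose $z\in Z$ with $\ell(z)=1$. The norm $\|z\|_\eps$ does not depend on $\eps$. By \eqref{eq:EQ}, $\ell(E_hQ_hz)\ge1/2$ for small $h$. If $s$ is not accepted, then $\Phi(s)<1$, and \eqref{eq:lower} gives
$$
1\lesssim s^{-1/2}a_b(z,z)^{1/2}+\eta_h(z).
$$
Since $\eta_h(z)\to0$, this forces $s\lesssim1$ for small $h$. Hence $1\le s_*\lesssim1$.

In the membrane case, apply \eqref{eq:upper} with $\tau=B^\top\mu$ and $M=\eps\|\mu\|$. Since $\omega_h(B^\top\mu)\to0$, the condition $\Phi(s)\ge1$ forces $s\eps^2\gtrsim1$ for small $h$. Thus every accepted shift satisfies $s\gtrsim\eps^{-2}$. Finally, $s_*\le2\eps^{-2}$ by Definition~\ref{def:shift}.
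\end{proof}

\subsection{Uniform error estimates}

\begin{theorem}[Uniform convergence in both regimes]\label{thm:main}
Consider the Koiter or Naghdi model with a bending-dominated or membrane-dominated load. Let $u_h$ solve \eqref{eq:method} with $s=s_*$. Then
\begin{equation}\label{eq:uniform}
\lim_{h\to0}\ \sup_{0<\eps\le1}\frac{\mathcal E}{\|u\|_\eps}=0 .
\end{equation}
Suppose in addition that $A,B\in W^{r,\infty}(\Omega)$ and $Ju\in H^r(\Omega)$ for an integer $1\le r\le k+1$. Then, for $h\le h_0$ and all $\eps\in(0,1]$,
\begin{align}
\mathcal E+\|u-E_hu_h\|_V+\eps\|\lambda-\lambda_h\|&\le Ch^r\big(\|Ju\|_r+\|\lambda\|_r\big)&&\text{(bending)},\label{eq:mainB}\\
\eps\,\mathcal E+\eps\|u-E_hu_h\|_\eps&\le Ch^r\|Ju\|_r&&\text{(membrane)}.\label{eq:mainM}
\end{align}
The constants $C$ and $h_0$ depend on the shell, on $\ell$, on $k$, and on the shape regularity, but not on $\eps$.
\end{theorem}

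\begin{proof}
Keep the shift $s_*$ selected for $\ell$, and let $\mathcal E(\ell')$ be the error for another load $\ell'$ with this same shift. It is a seminorm in $\ell'$. For $w\in V$, let $\ell_w:=(WJw,J\,\cdot)$ be the load with exact solution $w$. Theorem~\ref{thm:error} and Proposition~\ref{prop:detect} give
\begin{equation}\label{eq:scaled}
\kappa_\eps^{-1}\mathcal E(\ell_w)\lesssim\eta_h(\kappa_\eps^{-2}w)+\omega_h(WJw).
\end{equation}
Take $w=u$. Since $\|\sigma\|_r\lesssim\|Ju\|_r+\|\lambda\|_r\lesssim\eps^{-2}\|Ju\|_r$, the estimates \eqref{eq:mainB} and \eqref{eq:mainM} follow from \eqref{eq:approx} and \eqref{eq:controls}.

For \eqref{eq:uniform} we use two stability bounds. Lemma~\ref{lem:stab} gives
$$
\mathcal E(\ell')\lesssim\|\ell'\|_{V'} .
$$
In the membrane case, $s_*\eqsim\eps^{-2}$. For $\ell'=(\mu',BJ\,\cdot)$, the exact solution has energy norm at most $\eps\|\mu'\|$, and \eqref{eq:upper} gives the same bound, up to a constant, for the discrete solution. Hence
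$$
\mathcal E(\ell')\lesssim\eps\|\mu'\|.
$$

Let $\vartheta>0$. In the bending case, choose $z\in Z$ and $y\in V$ with
$$
\|\ell-a_b(z,\cdot)-a_m(y,\cdot)\|_{V'}\le\vartheta .
$$
Such functionals are dense. Indeed, an element $v\in V$ annihilated by all of them lies in $Z$ and satisfies $a_b(v,v)=0$, so $v=0$. In the membrane case, we may take $\mu$ in the closure of $BJV$. We then set $z=0$ and choose $y\in V$ with $\|\mu-BJy\|\le\vartheta$.

In both cases, put $w=z+\eps^2y$. Then $\ell_w=a_b(z,\cdot)+a_m(y,\cdot)+\eps^2a_b(y,\cdot)$, and the stability bounds give
$$
\kappa_\eps^{-1}\mathcal E(\ell-\ell_w)\lesssim\vartheta+\eps\|y\|_V .
$$
As $\eps$ ranges over $(0,1]$, the functions $\kappa_\eps^{-2}w$ and $WJw$ stay in bounded subsets of fixed finite-dimensional spaces. Thus the right-hand side of \eqref{eq:scaled} tends to zero uniformly in $\eps$. If $\eps_0\in(0,1]$ satisfies $\eps_0\|y\|_V\le\vartheta$, we obtain
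$$
\limsup_{h\to0}\ \sup_{\eps\le\eps_0}\kappa_\eps^{-1}\mathcal E(\ell)\lesssim\vartheta .
$$
For $\eps\in[\eps_0,1]$, both $\kappa_\eps^{-2}u$ and $\sigma$ depend continuously on $\eps$, so they range over compact sets. There \eqref{eq:scaled} with $w=u$ gives uniform convergence directly. Since $\vartheta$ is arbitrary, \eqref{eq:scale} yields \eqref{eq:uniform}.
\end{proof}

The same rule applies to loads that depend on $\eps$ or belong to neither regime. In the next result, the constants depend on the load only through its normalization.

\begin{theorem}[Arbitrary loads]\label{thm:any}
Let $\|\ell\|_{V'}\eqsim1$, and set
$$
c:=\ell(u)=\|u\|_\eps^2,\qquad \Theta_h:=\eta_h(u/c)+\omega_h(\sigma).
$$
There is $\Theta_0>0$, independent of $h$ and $\eps$, such that $\Theta_h\le\Theta_0$ implies $s_*\eqsim c^{-1}$ and
$$
\mathcal E\lesssim\Theta_h\|u\|_\eps .
$$
\end{theorem}

\begin{proof}
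Since $\|v\|_V\lesssim\|v\|_\eps\lesssim\eps^{-1}\|v\|_V$, we have $\eps^2\lesssim c\lesssim1$. Let $w=u/c$. By \eqref{eq:EQ}, $\ell(E_hQ_hw)\ge1/2$ if $\Theta_0$ is small. Lemma~\ref{lem:compliance}, with this $w$ and with $\tau=\sigma$ and $M=c^{1/2}$, gives
$$
\big((sc)^{-1/2}+\Theta_h\big)^{-1}\lesssim\Phi(s)\lesssim(sc)^{1/2}+\Theta_h .
$$
For small $\Theta_0$, every accepted shift therefore satisfies $sc\gtrsim1$, and every other shift satisfies $sc\lesssim1$. Together with $c\lesssim1$, this gives $s_*c\eqsim1$. Now apply \eqref{eq:error}.
\end{proof}

In particular, the relative error is $O(h^{k+1})$ uniformly over any family of problems for which $Ju/c$ and $\sigma$ are bounded in $H^{k+1}(\Omega)$.

\section{An Obstruction for Linear Local Methods}\label{sec:nogo}

The shift $s_*$ depends nonlinearly on the load and nonlocally on the boundary conditions. In this section we show that one of these two features is necessary.

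Take the Koiter model on the paraboloid $(x,\frac12|x|^2)$ over $\Omega=(0,1)^2$. Let $V_\Gamma$ be the space clamped on a boundary segment $\Gamma$, and let $\Gamma=\emptyset$ denote the free shell. Let $h$ run through a sequence tending to zero. A linear method assigns to each $\Gamma$, $h$, and $\eps$ a linear map $L^\Gamma_{h,\eps}$ from loads to approximations of $\rho(u)$ in $L^2$. For the free shell, the loads are required to vanish on rigid motions. Consider the following properties.

\begin{enumerate}
\item[(H1)] \emph{Locality.} On loads for the free shell, $L^\Gamma_{h,\eps}-L^\emptyset_{h,\eps}$ has rank at most $C_1(1+|\Gamma|/h)$.
\item[(H2)] \emph{Stability.} For $\Gamma\ne\emptyset$, we have $\|L^\Gamma_{h,\eps}\ell\|\le C(h,\Gamma)\|\ell\|_{V_\Gamma'}$ for all $\eps$.
\item[(H3)] \emph{No locking.} There is an integer $r\ge1$ such that every smooth $z$ with $\gamma(z)=0$ satisfies
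$$
\|\rho(z)-L^\emptyset_{h,\eps}a_b(z,\cdot)\|\le C_2h^r\|Jz\|_r .
$$
\end{enumerate}

Property (H1) holds for finite element methods of fixed order on quasi-uniform meshes, since clamping $\Gamma$ changes only $O(1+|\Gamma|/h)$ unknowns and equations. The element matrices may depend on $\eps$, $h$, and the geometry in any way. Property (H3) is the bending estimate \eqref{eq:targetB} for exact solutions with $\lambda=0$.

\begin{theorem}[No linear local method covers both regimes]\label{thm:nogo}
Assume {\rm(H1)--(H3)}, and let $\Gamma$ be a sufficiently short segment. Then $V_\Gamma$ contains no nonzero inextensional displacement, and there is a membrane-dominated load $\ell$ such that, for every sufficiently small $h$,
$$
\sup_{0<\eps\le1}\frac{\|\rho(u)-L^\Gamma_{h,\eps}\ell\|}{\|u\|_\eps}=\infty .
$$
\end{theorem}

\begin{proof}
Let $a=1+|x|^2$, and let $w$ be the vertical component of the displacement. On the paraboloid,
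$$
\gamma(v)=\sym\nabla(v_1,v_2)-wI,\qquad v_3=a^{1/2}w-a^{-1/2}(x_1v_1+x_2v_2).
$$
Hence $\gamma(v)=0$ exactly when $f=v_1+iv_2$ is holomorphic in $x_1+ix_2$ and $w=\operatorname{Re}f'$. If also $v\in V_\Gamma$, then the extension of $f$ by zero across $\Gamma$ is holomorphic, so $v=0$. This proves the first assertion. It follows that the loads $a_m(y,\cdot)$, $y\in V_\Gamma$, are dense in $V_\Gamma'$.

Let $Z_n$ be the $n$-dimensional space of inextensional displacements of the free shell for which $f$ is a real combination of $e^{2\pi ij(x_1+ix_2)}$, $n<j\le2n$. These exponentials are orthogonal on $\Omega$, so $\|f^{(l)}\|\eqsim n^l\|f\|$ for each fixed $l$. Moreover,
$$
|\nabla^2w|^2=2|f'''|^2,\qquad\|\rho(z)-a^{1/2}\nabla^2w\|\lesssim\|f\|_2 .
$$
For large $n$, we therefore have $\|\rho(z)\|\eqsim n^3\|f\|$ and
$$
\|Jz\|_r\le C_3n^r\|\rho(z)\|\qquad\forall\,z\in Z_n .
$$
Choose $c_0>0$ with $C_2C_3c_0^r\le1/2$, and set $n=\lfloor c_0/h\rfloor$. For small $h$, (H3) gives
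$$
\|L^\emptyset_{h,\eps}a_b(z,\cdot)\|\ge\tfrac12\|\rho(z)\|\qquad\forall\,z\in Z_n .
$$

Let $|\Gamma|\le c_0/(2C_1)$. For small $h$, the rank in (H1) is less than $n$. Thus for every $\eps$ there is $z_\eps\in Z_n$ with
\begin{equation}\label{eq:spurious}
\|\rho(z_\eps)\|=1,\qquad\|L^\Gamma_{h,\eps}a_b(z_\eps,\cdot)\|\ge\tfrac12 .
\end{equation}
Define
$$
Y_h:=\{y\in V_\Gamma:\ L^\Gamma_{h,\eps}a_m(y,\cdot)\to0\text{ as }\eps\to0\}.
$$
By (H2), this subspace is closed. Suppose that $Y_h=V_\Gamma$. Density and (H2) would give $L^\Gamma_{h,\eps}\ell\to0$ for every load, uniformly on bounded subsets of finite-dimensional spaces. This contradicts \eqref{eq:spurious}, so $Y_h\ne V_\Gamma$.

By the Baire theorem, some $y\in V_\Gamma$ lies outside $Y_h$ for all small $h$ in the sequence. The load $\ell=a_m(y,\cdot)$ is membrane-dominated, and its solution satisfies $\|\rho(u)\|\lesssim\|u\|_\eps\lesssim\eps$. Since $L^\Gamma_{h,\eps}\ell$ does not tend to zero, the relative error is unbounded.
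\end{proof}

\begin{remark}\rm
The proof uses a partly clamped elliptic shell, whose sensitivity to the load is well known \cite{CB11}. It does not exclude linear local methods for narrower classes of shells or boundary conditions. Theorem~\ref{thm:main} applies to this shell as to any other.
\end{remark}

\end{document}
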